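\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Add}{Add}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{The Galvin Property at a Strongly Compact Cardinal}
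\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhamou and Goldberg showed that under the Ultrapower Axiom and the Dodd soundness of irreducible ultrafilters, the only $\kappa$-complete Galvin ultrafilters over $\kappa$ are the iterated sums of $p$-points. We force this classification in a model where $\kappa$ is strongly compact, starting from a supercompact cardinal and using no inner model theoretic hypothesis. In our model, every uniform $\sigma$-complete ultrafilter over a regular cardinal either is a finite power of a single normal measure or has the largest possible cofinal type. In particular, $\kappa$ carries exactly two Tukey types of $\kappa$-complete ultrafilters, which is the least number that strong compactness allows. This settles the analogue of Isbell's problem for strongly compact cardinals.
\end{abstract}
\maketitle

\section{Introduction}
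This paper is about how rare the \textit{Galvin property} can be in a universe with many ultrafilters.

\begin{definition}
For an ultrafilter $W$, the statement $\Gal(W,\mu,\theta)$ asserts that whenever $A_i\in W$ for $i<\theta$, some $I\in[\theta]^\mu$ satisfies $\bigcap_{i\in I}A_i\in W$. A uniform ultrafilter $W$ over $\lambda$ is \textit{Galvin} if $\Gal(W,\lambda,2^\lambda)$ holds.
\end{definition}

Normal measures are Galvin by a theorem of Galvin \cite{BHM}, and Benhamou \cite{Sat} extended this to finite iterated sums of $\kappa$-complete $p$-points. The first $\kappa$-complete non-Galvin ultrafilter over a measurable cardinal $\kappa$ was forced by Benhamou, Garti and Shelah \cite{BGS}. Benhamou and Goldberg then located the dividing line, under hypotheses which hold in the known canonical inner models:

\begin{theorem}[\cite{BG}]\label{thm:BG}
Suppose that the Ultrapower Axiom (UA) holds and that all irreducible ultrafilters are Dodd sound. Then, up to Rudin-Keisler equivalence, the $\kappa$-complete Galvin ultrafilters over $\kappa$ are exactly the finite iterated sums of $\kappa$-complete $p$-points, and no uniform $\sigma$-complete ultrafilter over a successor cardinal is Galvin.
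\end{theorem}

By an example of Gitik reported in \cite{BG}, this classification is not a theorem of ZFC. In Kunen's model $L[U]$ it holds for lack of ultrafilters, since there every $\sigma$-complete ultrafilter is equivalent to a finite power of $U$ \cite{Kunen}. The canonical models with non-Galvin ultrafilters considered in \cite{BG} rest on iterability hypotheses, and they lie far below a strongly compact cardinal. It is thus natural to ask whether the classification can survive strong compactness, where every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. We show that it can, in the strongest form: Kunen's theorem holds for the Galvin ultrafilters, and all other ultrafilters fail the Galvin property as badly as their completeness permits.

\begin{mtheorem}\label{main:dichotomy}
Assume GCH, and let $\kappa$ be a supercompact cardinal with no inaccessible cardinal above it. There is a cofinality-preserving class forcing extension in which GCH holds, $\kappa$ is strongly compact and is the only measurable cardinal, and $\kappa$ carries a normal measure $U$ with the following property. If $W$ is a uniform $\sigma$-complete ultrafilter over a regular cardinal $\lambda$, then exactly one of the following holds:
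\begin{enumerate}
\item $W$ is Rudin-Keisler equivalent to $U^n$ for some $0<n<\omega$.
\item $\neg\Gal(W,\kappa,2^\lambda)$.
\end{enumerate}
\end{mtheorem}

The hypotheses are consistent if a supercompact cardinal is. Hence so is the conclusion of Theorem \ref{thm:BG} together with a strongly compact cardinal.

The theorem has a natural reading in the Tukey order. For directed sets $P$ and $Q$, write $P\leq_TQ$ if some map from $Q$ to $P$ sends cofinal sets to cofinal sets. Ultrafilters are ordered by reverse inclusion, and the classes of the induced equivalence relation $\equiv_T$ are the \textit{Tukey types}. Isbell \cite{Isbell} built an ultrafilter over $\omega$ of the maximal type and asked how many types there are. Cancino-Manr\'iquez and Zapletal \cite{CZ} showed that consistently there is only one, and Benhamou, Moore and Serafin \cite{BMS} treated uniform ultrafilters over $\omega_1$.

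For $\kappa$-complete ultrafilters, the theory was developed by Benhamou and Dobrinen \cite{BD}. Isbell's construction needs the filter extension property, and they showed that it goes through at a $\kappa$-compact cardinal. A normal measure never has the maximal type, so a strongly compact cardinal always carries at least two types. The analogue of Isbell's problem is whether it must carry a third.

\begin{mtheorem}\label{main:tukey}
In the model of Main Theorem \ref{main:dichotomy}, the uniform $\kappa$-complete ultrafilters over $\kappa$ have exactly two Tukey types, those of $U$ and of $([\kappa^+]^{<\kappa},\subseteq)$. Over each regular $\lambda>\kappa$ they have exactly one, that of $([\lambda^+]^{<\kappa},\subseteq)$.
\end{mtheorem}

The closest earlier forcing results concern normal measures. Gitik and Kaplan \cite{GK}, Goldberg and Woodin (see \cite{AKP}), and Apter, Kaplan and Poveda \cite{AKP} obtained strongly compact cardinals with a unique normal measure. Their ground models are assumed to satisfy UA, or a consequence of it such as the uniqueness of the normal measure of order zero. We make no such assumption, and we must control all ultrafilters rather than the normal ones. For instance, in our model $U$ is the only $\kappa$-complete $p$-point up to equivalence. Above $\kappa$, failures of the Galvin property for supercompactness measures were found by Benhamou and Weltsch \cite{BW}.

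Our model does not satisfy UA, under which the least strongly compact cardinal is supercompact \cite{Goldberg}. In particular we do not answer the question of \cite{BG} whether Dodd soundness of all irreducible ultrafilters is consistent with a $\kappa^+$-supercompact cardinal.

The proof has two main ingredients. The first is a club shooting iteration of length $\kappa^+$, guided by a list of instructions. If an instruction for a set $A$ occurs stationarily often, then every $\kappa$-complete ultrafilter containing $A$ and the clubs becomes non-Galvin. We write the list and the measure $U$ simultaneously, so that the list is generic from the point of view of the ultrapower, while on a club of $V$ it mentions only $U$-null sets. The second ingredient is a system of nonreflecting labeled sets. It prevents an ultrafilter from adding generators between the critical points of $U^n$ unless that ultrafilter is non-Galvin.

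The sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} contains a criterion for the failure of the Galvin property and a lemma on ladders.
\item Section \ref{sec:label} introduces labelings and prepares the ground model.
\item Section \ref{sec:clubs} defines the club shooting iteration.
\item Section \ref{sec:model} constructs the model and the measure $U$.
\item Section \ref{sec:compact} shows that $\kappa$ remains strongly compact.
\item Section \ref{sec:class} proves Main Theorems \ref{main:dichotomy} and \ref{main:tukey}.
\item Section \ref{sec:open} lists some open problems.
\end{itemize}

\subsection{Notation}
We write $j_W\colon V\to M_W$ for the ultrapower by a $\sigma$-complete ultrafilter $W$. If $\crit(j)=\kappa$ and $\nu<j(\kappa)$, then $D(j,\nu)=\{X\subseteq\kappa\mid\nu\in j(X)\}$. The class of ordinals of cofinality $\omega$ is $\cof(\omega)$. A set $S$ \textit{reflects} at $\theta$ if $\cf(\theta)>\omega$ and $S\cap\theta$ is stationary in $\theta$. For stationary $S$, ``almost all $\gamma\in S$'' means all but nonstationarily many. In forcing, $q\leq p$ means that $q$ is stronger, and $\Add(\tau,\tau^+)$ adds a function from $\tau^+$ to $2$ by conditions of size less than $\tau$. We use the standard facts about Easton iterations and lifting of embeddings as they appear in \cite{Cummings}.

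\section{Preliminaries}\label{sec:prelim}

The statement $\Gal(W,\mu,\theta)$ passes from $W$ to its Rudin-Keisler predecessors, by taking preimages. We also use the following.

\begin{fact}[\cite{BD}]\label{fact:tukey}
Let $\kappa$ be measurable and let $W$ be a uniform $\kappa$-complete ultrafilter over $\lambda\geq\kappa$. Then $W\equiv_T([2^\lambda]^{<\kappa},\subseteq)$ if and only if $\neg\Gal(W,\kappa,2^\lambda)$. If $\lambda=\kappa$, then $W^n\equiv_TW$ for $0<n<\omega$.
\end{fact}

Let $\tau$ be inaccessible and $0<\gamma<\tau^+$. A \textit{canonical function} for $\gamma$ is a function $f\colon\tau\to\tau$ of the form $f(\alpha)=\otp(e''\alpha)$, where $e\colon\tau\to\gamma$ is onto. For $\gamma=0$ we take the zero function. Note that $f(\alpha)<\alpha^+$ for infinite $\alpha$, that canonical functions for distinct ordinals differ everywhere on a club, and that $j(f)(\tau)=\gamma$ whenever $\crit(j)=\tau$. When $\tau$ is understood, $f_\gamma$ denotes a fixed canonical function for $\gamma$.

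\begin{definition}
Let $W$ be a nonprincipal $\tau$-complete ultrafilter over $\tau$. An ordinal $\nu$ is a \textit{closure point} of $W$ if $\nu\in j_W(C)$ for every club $C\subseteq\tau$.
\end{definition}

The closure points are the least elements of the skies of \cite{Kanamori}. They are cardinals of $M_W$, and they form a closed subset of $j_W(\tau)$ with minimum $\tau$. The next lemma is a form of the argument with canonical functions used in \cite{BG} for non-Galvin cardinals.

\begin{lemma}\label{lem:thin}
Let $\nu$ be a closure point of $W$, and let $Z\in M_W$ satisfy $|Z|^{M_W}<\nu$. If $j_W(f_\gamma)(\nu)\in Z$ for $\tau^+$ many $\gamma$, then $\neg\Gal(W,\tau,\tau^+)$.
\end{lemma}
\begin{proof}
Write $\nu=[\pi]_W$ and $Z=[z]_W$. For each of the given $\gamma$, the set $A_\gamma=\{x\mid f_\gamma(\pi(x))\in z(x)\}$ is in $W$. Suppose that $\bigcap_{\xi<\tau}A_{\gamma_\xi}\in W$, with the $\gamma_\xi$ distinct. There is a club of cardinals $\alpha$ for which the values $f_{\gamma_\xi}(\alpha)$, $\xi<\alpha$, are distinct. For $W$-almost all $x$, the ordinal $\pi(x)$ is in this club and $x$ is in the intersection, so $|z(x)|\geq\pi(x)$. This contradicts $|Z|^{M_W}<\nu$.
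\end{proof}

\begin{lemma}\label{lem:choice}
Let $\delta$ be an uncountable cardinal, and let $\Gamma\subseteq\cof(\omega)$ be a set of at most $\delta$ ordinals above $\beta$ which reflects at no ordinal of cofinality $\delta$. Let $L_\gamma$ be cofinal in $\gamma$ for $\gamma\in\Gamma$. Then there is a function $\sigma$ on $\Gamma$ with $\sigma(\gamma)\in L_\gamma\setminus\beta$, all of whose fibers have size less than $\delta$.
\end{lemma}
\begin{proof}
We use induction on $\theta=\sup\{\gamma+1\mid\gamma\in\Gamma\}$, for all $\beta$ at once. If $\Gamma$ has a maximum, apply the induction hypothesis to the rest of $\Gamma$ and choose the last value arbitrarily. Otherwise, assuming $\Gamma\neq\emptyset$, we have $\cf(\theta)\leq\delta$, so there is a club $E\subseteq\theta$ with $\min E=\beta$ and $|E\cap\Gamma|<\delta$. For consecutive elements $\varepsilon<\varepsilon'$ of $E$, the induction hypothesis defines $\sigma$ on $\Gamma\cap(\varepsilon,\varepsilon')$ with values in $[\varepsilon,\varepsilon')$. On $E\cap\Gamma$ choose any admissible values.
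\end{proof}

If $\delta$ is singular, the hypothesis on reflection is vacuous.

Call a poset \textit{densely $\delta$-closed} if it has a dense subset in which every descending sequence of length less than $\delta^+$ has a lower bound. An Easton iteration of such posets at stages above $\delta$ is again densely $\delta$-closed. The witnessing set consists of the conditions whose nontrivial coordinates are forced into the given dense sets, and lower bounds may be chosen coordinatewise.

\section{Labelings and the ground model}\label{sec:label}

\begin{definition}
An ordinal $\theta$ is \textit{high} if $\cf(\theta)>\omega$ and there is no inaccessible cardinal in the interval $(\cf(\theta),\theta]$.

For regular $\mu>\omega$, a condition in $\LL_\mu$ consists of an ordinal $\beta<\mu$, its \textit{length}, and a partial function $c$ from $\beta\cap\cof(\omega)$ to $H(\mu)$ whose domain reflects at no high $\theta\leq\beta$. The order is end-extension. We call $c(\gamma)$ the \textit{label} of $\gamma$, and the union of a generic filter a \textit{labeling} of $\mu$.
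\end{definition}

Every $\theta$ with $\cf(\theta)=|\theta|>\omega$ is high. Our iterations will preserve cofinalities and GCH, so they will not change which ordinals are high.

\begin{lemma}[GCH]\label{lem:L}
\leavevmode
\begin{enumerate}
\item $\LL_\mu$ has size $\mu$ and is $\mu$-strategically closed.
\item If there is an inaccessible $\iota$ with $\delta<\iota<\mu$, then $\LL_\mu$ is densely $\delta$-closed, as witnessed by the conditions of length at least $\iota$.
\item If $t\colon\mu\cap\cof(\omega)\to H(\mu)$ is in the ground model, then the generic labeling agrees with $t$ on a stationary set.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the player who moves at limits always increases the length, and leaves the supremum of the earlier lengths unlabeled. At a limit of uncountable cofinality these suprema witness nonreflection. For (2), an ordinal above $\iota$ of cofinality at most $\delta$ is not high. For (3), given a name for a club, build an $\omega$-sequence of conditions whose lengths interleave with ordinals forced into the club, and give the supremum $\gamma$ the label $t(\gamma)$.
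\end{proof}

Let $V_0$ satisfy the hypotheses of Main Theorem \ref{main:dichotomy}. Let $V=V_0[G_0]$ be the extension by the Easton iteration which forces with $\LL_\mu$ at each successor cardinal $\mu$, and let $c_\mu$ be the labeling added there. By Lemma \ref{lem:L} and the usual factoring arguments, cofinalities and GCH are preserved and each $\dom(c_\mu)$ is stationary in $V$.

The cardinal $\kappa$ remains supercompact by Silver's lifting argument, in which only the master condition needs to be checked. Suppose that $j$ is sufficiently supercompact, $\kappa<\mu\leq\lambda<j(\kappa)$, and $\mu$ is a successor cardinal. The union of the images of the initial segments of $c_\mu$ has length $\sup j''\mu$. This ordinal is above $j(\kappa)$ and has cofinality $\mu$, so it is not high in the target model, and the union is a condition.

Put $S=\dom(c_{\kappa^+})$. This is a stationary subset of $\kappa^+\cap\cof(\omega)$ which reflects at no ordinal of cofinality $\kappa$. In $V_0$, fix the following:
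\begin{itemize}
\item the ultrapower $\bar\jmath\colon V_0\to N_0$ by a normal measure on $\kappa$, and $\kappa_2=\bar\jmath(\kappa)$;
\item a continuous increasing sequence $\seq{X_\gamma\mid\gamma<\kappa^+}$ of sets of size at most $\kappa$ whose union is $\kappa_2$;
\item a countable cofinal set $L_\gamma\subseteq\gamma$ for each $\gamma\in\kappa^+\cap\cof(\omega)$.
\end{itemize}

\begin{definition}
Let $\mu\in(\kappa^+,\kappa_2)$ be regular in $N_0$. Put
\[\theta^\mu_\gamma=\sup(X_\gamma\cap\mu)\quad\text{and, for }\gamma\in S,\quad b^\mu_\gamma=\big(\{\theta^\mu_\beta\mid\beta\in L_\gamma\},\ X_\gamma\cap\mu\big).\]
A partial function $c$ on $\mu$ is \textit{tight} if $c(\theta^\mu_\gamma)=b^\mu_\gamma$ for almost all $\gamma\in S$.
\end{definition}

As $N_0$ is closed under $\kappa$-sequences in $V_0$, we have $\theta_\gamma^\mu<\mu$ and $b^\mu_\gamma\in H(\mu)^{N_0}$. The definition is in the spirit of the tight stationarity of Foreman and Magidor \cite{FM}.

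Tight labelings are obtained as follows. Work in a generic extension of $N_0$, let $\xi<\kappa^+$ be a limit ordinal, and let $\seq{d_\zeta\mid\zeta<\xi}$ be descending in $\LL_\mu$. If the sequence is eventually constant, its \textit{standard bound} is the eventual value. Otherwise its union has some limit length $\theta$. The standard bound is then the extension of the union to length $\theta+1$ in which $\theta$ gets the label $b^\mu_\xi$ if $\xi\in S$ and $\theta=\theta^\mu_\xi$, and gets no label in all other cases.

\begin{lemma}\label{lem:tight}
If $\seq{d_\xi\mid\xi<\kappa^+}$ is descending, takes standard bounds at all limits, and has lengths cofinal in $\mu$, then its union is tight.
\end{lemma}
\begin{proof}
For club many $\xi$, the supremum of the lengths of the $d_\zeta$, $\zeta<\xi$, is not attained and equals $\theta_\xi^\mu$.
\end{proof}

\begin{proposition}\label{prop:U0}
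In $V$ there is a normal measure $U_0$ on $\kappa$ such that $j_{U_0}$ extends $\bar\jmath$, $j_{U_0}(\vec c\,)_{\kappa^+}=c_{\kappa^+}$, and $j_{U_0}(\vec c\,)_\mu$ is tight for every successor cardinal $\mu\in(\kappa^+,\kappa_2)$ of the ultrapower.
\end{proposition}
\begin{proof}
Let $V'=V_0[G_0\res\kappa][c_{\kappa^+}]$ and $N'=N_0[G_0\res\kappa][c_{\kappa^+}]$. In $V'$, the model $N'$ is closed under $\kappa$-sequences, and it contains only $\kappa^+$ many dense subsets of its iteration on the interval $(\kappa^+,\kappa_2)$. Build a descending sequence $\seq{r_\xi\mid\xi<\kappa^+}$ in this iteration, with all nontrivial coordinates forced to have length above $\kappa$. At successor steps meet the dense sets. At a limit step $\xi$, take the union of the supports, and at each coordinate take a name for the standard bound.

We check that the standard bound is a condition. This is only in question when the lengths have an unattained supremum $\theta$ which is high, and then $\cf(\xi)=\kappa$. Since $S$ does not reflect at $\xi$, the suprema reached at a club of earlier steps were left unlabeled, and they form a club in $\theta$.

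The sequence generates an $N'$-generic filter, so $\bar\jmath$ lifts to $V_0[G_0\res\kappa]$. Let $U_0$ be the derived normal measure. The rest of $G_0$ adds no $\kappa$-sequences, so $U_0$ is a normal measure in $V$ whose ultrapower embedding extends the lift. Tightness follows from Lemma \ref{lem:tight}.
\end{proof}

\section{Shooting clubs by instructions}\label{sec:clubs}

In this section we work in any model of GCH. Let $\tau$ be inaccessible, let $\Sigma$ be a set of inaccessible cardinals, and let functions $F_\alpha\colon\alpha^+\to2$ be given for $\alpha\in\Sigma\cap\tau$. Let $T$ be any partial function from $\tau^+\cap\cof(\omega)$ to $H(\tau^+)$.

We define posets $\BB_\beta$ for $\beta\leq\tau^+$ by recursion, with $\BB_\beta$ depending only on $T\res\beta$. For each $i<\beta$, the poset $\BB_\beta$ adds a function $g_i\colon\tau\to V_\tau$ and a club $C_i\subseteq\tau$. The label $T(\gamma)$ restricts which cardinals may enter $C_\gamma$.

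\begin{definition}\label{def:instr}
Suppose that $\BB_\gamma$ has been defined.
\begin{enumerate}
\item $T(\gamma)$ is a \textit{covering instruction} if it is a triple $(L,\dot A,\pi)$, where $L$ is countable and cofinal in $\gamma$, $\dot A$ is a $\BB_\gamma$-name for a subset of $\tau$, and $\pi\colon\tau\to V_\tau$. A cardinal $\alpha$ \textit{obeys} it if either $\alpha\notin A$, or $\pi(\alpha)\in g_i(\alpha)$ for some $i\in L$.
\item A pair $(L,x)$, with $L$ as above and $x$ a set of fewer than $\tau$ ordinals, is read as the covering instruction $(L,\check\tau,\pi)$ in which $\pi$ has the constant value $x\cap\tau$.
\item $T(\gamma)$ is a \textit{splitting instruction} if it is a $\BB_\gamma$-name for a sequence $\seq{h_\xi\mid\xi<\tau}$ of canonical functions for distinct ordinals. A cardinal $\alpha$ \textit{obeys} it if either $\alpha\notin\Sigma$, or $F_\alpha$ is not constant on $\{h_\xi(\alpha)\mid\xi<\alpha\}$.
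\end{enumerate}
We regard the three formats as tagged, so that they cannot be confused. If $T(\gamma)$ is undefined or has none of these forms, then every $\alpha$ obeys $T(\gamma)$.
\end{definition}

\begin{definition}
A condition in $\BB_\beta$ is a function $p$ with $\dom(p)\in[\beta]^{<\tau}$ such that for all $\gamma\in\dom(p)$:
\begin{enumerate}
\item[(i)] $p(\gamma)=(g^p_\gamma,\chi^p_\gamma)$ is a pair of functions in $V_\tau$ whose common domain is a successor ordinal, $\chi^p_\gamma$ is the characteristic function of a closed set $C^p_\gamma$, and $|g^p_\gamma(\alpha)|<\alpha$ for each uncountable cardinal $\alpha$ in the domain;
\item[(ii)] $p\res\gamma$ is in $\BB_\gamma$ and forces that every uncountable cardinal in $C^p_\gamma$ obeys $T(\gamma)$.
\end{enumerate}
We let $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and the functions of $q$ extend those of $p$. Put $\BB(T)=\BB_{\tau^+}$. A condition $p$ is \textit{square of height $h$} if all its functions have domain $h+1$ and $|\dom(p)|\leq|h|$.
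\end{definition}

\begin{lemma}\label{lem:B}
\leavevmode
\begin{enumerate}
\item For $\gamma<\beta$, $\BB_\gamma$ is a complete subposet of $\BB_\beta$ of size at most $\tau$.
\item $\BB(T)$ has size $\tau^+$ and is $\tau^+$-cc.
\item For each infinite cardinal $\delta<\tau$, $\BB_\beta$ is densely $\delta$-closed, as witnessed by the square conditions of height above $\delta$.
\item Each $C_i$ is a club. If $Y\subseteq\tau$ is unbounded and lies in the extension by $\BB_i$, then $g_i(\alpha)=\emptyset$ for some but not all $\alpha\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $r$ has domain in $[\beta]^{<\tau}$ and satisfies (i), and that each $\alpha\in C^r_\gamma$ belongs to $C^p_\gamma$ for some condition $p$ which $r$ extends. Induction on $\gamma$ shows that $r$ is a condition. In particular, we may replace $p\res\gamma$ by a stronger condition of $\BB_\gamma$, which gives (1). Also, the union of two conditions which agree on their common domain is a condition, so (2) follows from the $\Delta$-system lemma. Finally, we may pad the functions of a condition with the values $\emptyset$ and $0$, so the square conditions of height above $\delta$ are dense.

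Consider a descending sequence of such conditions, of limit length less than $\delta^+$. If the heights are eventually constant, then the coordinatewise union is a square lower bound. Otherwise let $h$ be the supremum of the heights, and let $d$ be the union of the domains. Then $|d|\leq|h|$ and $\cf(h)\leq\delta<h$. Take the coordinatewise union and put $h$ into $C_\gamma$ for all $\gamma\in d$. If $h$ is not a cardinal, let all $g_i(h)$ be empty.

If $h$ is a cardinal, it is singular. It is therefore outside $\Sigma$ and obeys all splitting instructions. Let $\Gamma$ be the set of $\gamma\in d$ which carry a covering instruction $(L^\gamma,\dot A^\gamma,\pi^\gamma)$. By Lemma \ref{lem:choice}, choose $\sigma(\gamma)\in L^\gamma$ so that the fibers of $\sigma$ have size less than $h$. Add the range of $\sigma$ to the domain, padding as needed, and put
\[g_i(h)=\{\pi^\gamma(h)\mid\gamma\in\Gamma,\ \sigma(\gamma)=i\}.\]
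Now $h$ obeys the covering instructions too, and we have a square lower bound. This proves (3).

Part (4) follows by density. An ordinal which is not a cardinal may always be added to $C_i$ above the part already decided. Likewise, after $p\res i$ has decided two large elements of $Y$, we are free to choose the values of $g_i$ there.
\end{proof}

\begin{lemma}\label{lem:fodor}
Work in a cofinality-preserving outer model of an extension by $\BB(T)$. Let $W$ be a $\tau$-complete ultrafilter over $\tau$ extending the club filter, and let $A\in W$. Suppose that for stationarily many $\gamma<\tau^+$, $T(\gamma)$ is a covering instruction $(L,\dot A,f_\gamma)$ whose name evaluates to $A$. Then $\neg\Gal(W,\tau,\tau^+)$.
\end{lemma}
\begin{proof}
Let $\nu=[\mathrm{id}]_W$, which is a closure point. For each of the given $\gamma$ we have $\nu\in j_W(C_\gamma\cap A)$. Since $L$ is countable, there is $i\in L$ with $j_W(f_\gamma)(\nu)\in j_W(g_i)(\nu)$. By Fodor's lemma, one $i$ works for $\tau^+$ many $\gamma$. Apply Lemma \ref{lem:thin} with $Z=j_W(g_i)(\nu)$.
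\end{proof}

\section{The model and its normal measure}\label{sec:model}

In $V$, fix a partial Laver function $\ell$ for $\kappa$ \cite{Laver} whose domain $\Sigma$ consists of Mahlo cardinals and is not in $U_0$. To get one, take any Laver function $\ell^*$, and for $\varepsilon<2$ let $\ell_\varepsilon(\tau)=y$ if $\tau$ is Mahlo and $\ell^*(\tau)=(\varepsilon,y)$. These are two Laver functions with disjoint domains, so one of them will do.

Let $\PP$ be the Easton iteration of length $\kappa$ which forces as follows at each inaccessible $\tau<\kappa$.
\begin{itemize}
\item If $\tau\notin\Sigma$, force with $\LL_{\tau^+}$ to add a labeling $T_\tau$, and then with $\BB(T_\tau)$.
\item If $\tau\in\Sigma$, let $T_\tau$ be the value of $\ell(\tau)$, provided this is a name for a partial function from $\tau^+\cap\cof(\omega)$ to $H(\tau^+)$, and let $T_\tau=\emptyset$ if not. Force with $\BB(T_\tau)$, and then with
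\[\QQ_\tau=\LL_\tau\times\Add(\tau,\tau^+).\]
The latter adds a labeling $c_\tau$ of $\tau$ and the function $F_\tau\colon\tau^+\to2$ used at later stages.
\end{itemize}
The forcing at stage $\tau$ has size $\tau^+$, preserves $\tau^+$, and is densely $\delta$-closed for all $\delta<\tau$. Hence $\PP$ preserves cofinalities and GCH. It is $\kappa$-cc and may be regarded as a subset of $V_\kappa$. From now on $\vec c$ lists the labelings $c_\mu$ both for successor $\mu$ and for $\mu\in\Sigma$.

Let $G\subseteq\PP$ be generic and $V_1=V[G]$. The final model will be an extension of $V_1$ by $\BB(T)$ at $\kappa$, for the following list $T$.

\begin{theorem}\label{thm:T}
In $V_1$ there are a partial function $T$ on $\kappa^+$ and a club $D\subseteq\kappa^+$ such that:
\begin{enumerate}
\item Every proper initial segment of $T$ is in $\LL_{\kappa^+}$, and every element of $H(\kappa^+)$ equals $T(\gamma)$ for unboundedly many $\gamma$.
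\item If $\gamma\in D\cap\dom(T)$, then $T(\gamma)$ is a covering instruction whose set is forced to be disjoint from $\Sigma$.
\end{enumerate}
Moreover, if $G^*\subseteq\BB(T)$ is $V_1$-generic, then $V_1[G^*]$ contains a normal measure $U$ on $\kappa$ such that $j_U$ extends $j_{U_0}$ and:
\begin{enumerate}
\item[(3)] If $A\in P(\kappa)\setminus U$, then for stationarily many $\gamma$, $T(\gamma)$ is a covering instruction $(L_\gamma,\dot B,f_\gamma)$ with $\dot B^{G^*}=A\setminus\Sigma$.
\item[(4)] Let $\mu\in(\kappa,\kappa_2)$ be inaccessible in $M_U$. If $\mu\in j_U(\Sigma)$, then the labeling $j_U(\vec c\,)_\mu$ of $\mu$ is tight. If not, then the labeling $j_U(\vec T)_\mu$ of $(\mu^+)^{M_U}$ is tight.
\end{enumerate}
\end{theorem}

The rest of the section proves this theorem. Let $N_1=M_{U_0}[G]$. This model is closed under $\kappa$-sequences in $V_1$, and so has the same $H(\kappa^+)$. Since $\kappa\notin j_{U_0}(\Sigma)$, the quotient $j_{U_0}(\PP)/G$ is
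\[\RR=\LL_{\kappa^+}*\dot\BB*\dot\PP_{\mathrm{tail}},\]
where $\PP_{\mathrm{tail}}$ is densely $\kappa$-closed. Any $N_1$-generic filter on $\RR$ yields a lift $j$ of $j_{U_0}$ with domain $V_1$. For $x\in V_1$, applying $j_{U_0}$ to a $\PP$-name for $x$ gives an $\RR$-name in $N_1$ for $j(x)$. By closure, $N_1$ also has a name for $j\res y$ whenever $y\in V_1$ has size at most $\kappa$. We use these names without further comment.

A condition $t\in\LL_{\kappa^+}$ of length $\beta$ determines $\BB_\beta$. It forces that the generic for $\dot\BB$ restricts to a filter $G_\beta\subseteq\BB_\beta$ which is generic over $N_1$, and hence over $V_1$.

\begin{definition}
An \textit{approximation of length $\beta<\kappa^+$} is a triple $(t,\dot r,\dot q)\in N_1$ such that:
\begin{enumerate}
\item $t\in\LL_{\kappa^+}$ has length $\beta$;
\item $\dot r$ names a condition in the dense $\kappa$-closed part of $\PP_{\mathrm{tail}}$;
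\item the condition $(t,\emptyset,\dot r)$ of $\RR$ forces that $\dot q$ is a square condition in $j(\BB_\beta)$, of height above $\kappa$, which extends $j(p)$ for every $p\in G_\beta$.
\end{enumerate}
An approximation $(t',\dot r',\dot q')$ \textit{extends} this one if $(t',\emptyset,\dot r')$ extends $(t,\emptyset,\dot r)$ and forces $\dot q'\leq\dot q$. A $\BB_\beta$-name $\dot A$ is \textit{null} for the approximation if $(t,\emptyset,\dot r)$ forces that $\dot q\Vdash\kappa\notin j(\dot A)$.
\end{definition}

Thus $\dot q$ names a partial master condition, as in Magidor's method of building generics (see \cite{Cummings}). A null name remains null for all extensions.

\begin{lemma}\label{lem:extend}
Let $(t,\dot r,\dot q)$ be an approximation of length $\beta$, and let $t'\leq t$. Suppose that either $\beta\notin\dom(t')$, or $t'(\beta)$ is a covering instruction with a null name. Then $(t',\dot r,\dot q')$ is an approximation extending the given one, for some $\dot q'$.
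\end{lemma}
\begin{proof}
Let $\beta'$ be the length of $t'$, and let $\Gamma$ be the set of $\gamma\in(\beta,\beta')$ for which $t'(\gamma)$ is a covering instruction $(L^\gamma,\dot A^\gamma,\pi^\gamma)$. The set $\Gamma$ reflects at no ordinal of cofinality $\kappa$. By Lemma \ref{lem:choice}, choose $\sigma(\gamma)\in L^\gamma\setminus\beta$ with fibers of size less than $\kappa$.

Work in an extension of $N_1$ by $\RR$ below $(t',\emptyset,\dot r)$, and let $g_i,\chi_i$ be the functions on $\kappa$ added by $G_{\beta'}$. Extend $q$ to $q'$ by adding, for each $i\in[\beta,\beta')$, the coordinate
\begin{equation}\label{eq:master}
q'(j(i))=\Big(g_i{}^\frown\big\langle\{j(\pi^\gamma)(\kappa)\mid\gamma\in\Gamma,\ \sigma(\gamma)=i\}\big\rangle,\ \chi_i{}^\frown\seq{1}\Big).
\end{equation}
These functions have domain $\kappa+1$ and satisfy (i). For $p\in\BB_{\beta'}$, the condition $j(p)$ has domain $j''\dom(p)$ and the same values as $p$. Hence $q'\res j(\gamma)$ extends $j(p)$ for all $p\in G_\gamma$, whenever $\beta\leq\gamma\leq\beta'$.

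We verify (ii) at $j(\gamma)$ by induction on $\gamma\in[\beta,\beta')$. An uncountable cardinal $\alpha<\kappa$ in $C_\gamma$ lies in $C_\gamma^p$ for some $p\in G_{\beta'}$, and then $j(p\res\gamma)$ forces that $\alpha$ obeys $j(t'(\gamma))$. It remains to consider $\kappa$. It obeys splitting instructions since $\kappa\notin j(\Sigma)$. It obeys the covering instructions with $\gamma>\beta$ by \eqref{eq:master}, and a covering instruction at $\gamma=\beta$ because the name is null. So $q'$ is a condition. Pad it to a square condition, and let $\dot q'$ name the result.
\end{proof}

The hypothesis of Lemma \ref{lem:extend} always holds when $\beta$ is not a limit ordinal.

\begin{lemma}\label{lem:decide}
Let $(t,\dot r,\dot q)$ be an approximation of successor length $\beta$, and let $\dot A$ be a $\BB_\beta$-name for a subset of $\kappa$. There are an extension of some successor length $\beta'$ and a $\BB_{\beta'}$-name $\dot A^-\in H(\kappa^+)$, null for that extension, which is forced to equal either $A\setminus\Sigma$ or $(\kappa\setminus A)\setminus\Sigma$.
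\end{lemma}
\begin{proof}
By the maximum principle, strengthen $\dot q$ so that it is forced to decide whether $\kappa\in j(\dot A)$. Then strengthen $\dot r$ so that it is forced to decide which decision $\dot q$ makes. The answer now depends only on the generic for $\LL_{\kappa^+}*\dot\BB$. The second factor is $\kappa^+$-cc and the first adds no $\kappa$-sequences. So there are $t'\leq t$, of some successor length $\beta'$, and a maximal antichain $\mathcal A\subseteq\BB_{\beta'}$ such that $(t',p)$ determines the answer for each $p\in\mathcal A$.

Let $\dot A^-$ name $(\kappa\setminus A)\setminus\Sigma$ below those $p\in\mathcal A$ for which the answer is positive, and $A\setminus\Sigma$ below the others. Use Lemma \ref{lem:extend} to get $\dot q'$. A generic for $j(\BB_{\beta'})$ containing $q'$ lifts $j$ to $V_1[G_{\beta'}]$. It interprets $j(\dot A)$ and $j(\dot A^-)$ as $j(A)$ and $j(A^-)$, and $\kappa\notin j(A^-)$ by construction.
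\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Work in $V_1$, and partition $S$ into stationary sets $S_\eta$ for $\eta<\kappa^+$. We build a descending sequence of approximations $(t_\xi,\dot r_\xi,\dot q_\xi)$, for $\xi<\kappa^+$, whose lengths $\beta_\xi$ are strictly increasing and continuous. By Lemma \ref{lem:extend} we may start with $\beta_0=\kappa+1$. There are four kinds of tasks:
\begin{enumerate}
\item[(a)] Given a dense open subset of $\LL_{\kappa^+}$ in $N_1$, put $t$ into it.
\item[(b)] Given a name in $N_1$ for a dense open subset of $\PP_{\mathrm{tail}}$, force $\dot r$ into it.
\item[(c)] Given $\alpha$ at most the current length and a name in $N_1$ for a dense open subset of $j(\BB_\alpha)$, force $\dot q\res j(\alpha)$ into it.
\item[(d)] Given $\alpha$ at most the current length and a nice $\BB_\alpha$-name $\dot A$ for a subset of $\kappa$, produce $\dot A^-$.
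\end{enumerate}
Each task can be carried out from an approximation of successor length, ending with another one. For (a) we use Lemma \ref{lem:extend}, for (b) and (c) the maximum principle and Lemma \ref{lem:B}, and for (d) Lemma \ref{lem:decide}. Since $|j_{U_0}(\kappa^+)|=\kappa^+$, there are only $\kappa^+$ many tasks up to equivalence of names. By the usual bookkeeping we can attend to all of them, one at each step. If step $\eta$ handles a task of type (d), call the resulting name $\dot A^-_\eta$.

At step $\xi$ we first extend the length from $\beta_\xi$ to $\beta_\xi+1$. If $\beta_\xi=\xi\in S_\eta$ for some $\eta<\xi$ with $\dot A_\eta^-$ defined, we give $\xi$ the label $(L_\xi,\dot A^-_\eta,f_\xi)$. Otherwise we leave $\beta_\xi$ unlabeled. Lemma \ref{lem:extend} applies in both cases. We then carry out the next task, obtaining the approximation with index $\xi+1$.

For limit $\xi$, let $t_\xi=\bigcup_{\zeta<\xi}t_\zeta$. This is a condition: if $\beta_\xi$ is high then it has cofinality $\kappa$, and the club $\{\beta_\zeta\mid\zeta<\xi\}$ has labels only at points of $S$, which does not reflect at $\beta_\xi$. Let $\dot r_\xi$ name a coordinatewise lower bound of the $\dot r_\zeta$ which uses the standard bound on every factor of the form $\LL_\mu$. This is possible by Lemma \ref{lem:L}(2). Let $\dot q_\xi$ name a square lower bound of the $\dot q_\zeta$ in $j(\BB_{\beta_\xi})$, as in Lemma \ref{lem:B}(3). These names exist in $N_1$ by its closure under $\kappa$-sequences. If $p\in G_{\beta_\xi}$, then each coordinate of $j(p)$ is extended by some $q_\zeta$, so $q_\xi\leq j(p)$. Thus we have an approximation.

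Let $T=\bigcup_\xi t_\xi$ and $D=\{\xi\mid\beta_\xi=\xi\}$. By (a), $T$ is generic over $N_1$, which gives (1). Clause (2) holds by construction.

Let $G^*\subseteq\BB(T)$ be generic over $V_1$. The model $N_1[T]$ computes $\BB(T)$ correctly, and $G^*$ is generic over it. By (b), the values of the $\dot r_\xi$ generate a generic filter $H\subseteq\PP_{\mathrm{tail}}$, so we have
\[j\colon V_1\to N^*=N_1[T][G^*][H].\]
In $N^*$ the poset $j(\BB(T))$ is $j(\kappa^+)$-cc, and $j''\kappa^+$ is cofinal in $j(\kappa^+)$. Hence each of its maximal antichains is contained in some $j(\BB_\alpha)$. By (c), the values of the $\dot q_\xi$ generate an $N^*$-generic filter $K$, and $j''G^*\subseteq K$. Thus $j$ lifts to an embedding of $V_1[G^*]$ into $N^*[K]$, definable in $V_1[G^*]$. As a lift of $j_{U_0}$, it is the ultrapower by the normal measure $U=D(j,\kappa)$.

Suppose $A\notin U$. Some name for $A$ was handled at a step $\eta$. The value of $\dot A_\eta^-$ is not in $U$, and neither is $\Sigma$, so this value is $A\setminus\Sigma$. Almost all $\gamma\in S_\eta$ carry the instruction $(L_\gamma,\dot A_\eta^-,f_\gamma)$, and $S_\eta$ remains stationary by the chain condition. This proves (3). Clause (4) follows from Lemma \ref{lem:tight}, since the lengths at each coordinate are cofinal by the genericity of $H$.
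\end{proof}

Fix $T$, $D$, $G^*$ and $U$ as above, and let $V^*=V_1[G^*]$. This is a $\kappa^+$-cc extension of $V$ which preserves cofinalities and GCH. In particular $S$, and all the sets $\dom(c_\lambda)$ for regular $\lambda>\kappa$, are stationary in $V^*$.

\section{Strong compactness}\label{sec:compact}

We first lift a supercompact embedding after forcing with $\QQ_\kappa$, and then use $U$ to dispense with the extra generic. This is a version of Magidor's method of composing a supercompact embedding with a normal ultrapower; see \cite{AC} and \cite[\S22]{Cummings}.

\begin{theorem}\label{thm:compact}
In $V^*$, $\kappa$ is strongly compact.
\end{theorem}
\begin{proof}
Let $\lambda>\kappa$ be regular and let $\theta=2^\lambda$. In $V$, choose a $\theta$-supercompact embedding $j\colon V\to M$ with critical point $\kappa$ such that $j(\ell)(\kappa)$ is a $\PP$-name for $T$. Then $\kappa\in j(\Sigma)$, and
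\[j(\PP)=\PP*\BB(\dot T)*\dot\QQ_\kappa*\dot\PP',\]
where $\PP'$ is densely $\theta$-closed because $M$ has no inaccessible in $(\kappa,\theta]$. Force over $V^*$ to add $Q\subseteq\QQ_\kappa$ and then a generic for $\PP'$. Now $j$ lifts to $V_1$.

Let $\Gamma$ be the set of $\gamma\notin D$ for which $T(\gamma)$ is a covering instruction $(L^\gamma,\dot A^\gamma,\pi^\gamma)$. Applying Lemma \ref{lem:choice} between consecutive points of $D\cup\{0\}$, choose $\sigma(\gamma)\in L^\gamma$ for $\gamma\in\Gamma$ with fibers of size less than $\kappa$. Define $m(j(i))$ for all $i<\kappa^+$ by formula \eqref{eq:master}. Then $m\in M[j(G)]$, and its domain has size $\kappa^+<j(\kappa)$.

As in Lemma \ref{lem:extend}, to see that $m$ is a condition in $j(\BB(T))$ we need only check, by induction on $\gamma$, that $m\res j(\gamma)$ forces $\kappa$ to obey $j(T(\gamma))$. For $\gamma\in\Gamma$ this holds by \eqref{eq:master}. For $\gamma\in D$ it holds by Theorem \ref{thm:T}(2), since $\kappa\in j(\Sigma)$. Suppose that $T(\gamma)$ is a splitting instruction, whose value in $V^*$ is a sequence $\vec h$ of canonical functions for the members of a set $I\in[\kappa^+]^\kappa$. Below $m\res j(\gamma)$, the embedding lifts to $V_1[G^*\cap\BB_\gamma]$, and
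\[\{j(\vec h)_\xi(\kappa)\mid\xi<\kappa\}=I.\]
The function $F_\kappa$ added by $Q$ is generic over $V^*$, so it is not constant on $I$.

Forcing below $m$, we lift $j$ to $V^*$. Let
\[\mathcal W=\{X\in V^*\mid X\subseteq P_\kappa(\lambda),\ j''\lambda\in j(X)\}.\]
This is a fine $V^*$-ultrafilter, closed under intersections of sequences in $V^*$ of length less than $\kappa$. By the closure of $M$, it belongs to the target model of the lift. It is a subset of a set of size $\theta$ in $M[G][G^*]$, and $\PP'*j(\BB(T))$ adds no $\theta$-sequences to $M[G][G^*][Q]$. Hence $\mathcal W\in V^*[Q]$. Since $Q$ was arbitrary, $V^*$ has a $\QQ_\kappa$-name $\dot{\mathcal W}$ for such an ultrafilter.

Work in $V^*$. The poset $\QQ_\kappa$ is $\kappa^+$-cc and has size $\kappa^+$. So $M_U$ contains only $|j_U(\kappa^+)|=\kappa^+$ many maximal antichains of $j_U(\QQ_\kappa)$. This poset is densely $\kappa$-closed, and $M_U$ is closed under $\kappa$-sequences. We can therefore build an $M_U$-generic filter $Q'\subseteq j_U(\QQ_\kappa)$. Then
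\[\{X\subseteq P_\kappa(\lambda)\mid j_U(X)\in j_U(\dot{\mathcal W})^{Q'}\}\]
is a fine $\kappa$-complete ultrafilter in $V^*$.
\end{proof}

\section{The Galvin ultrafilters of the model}\label{sec:class}

Throughout this section we work in $V^*$.

\begin{proposition}\label{prop:only}
$\kappa$ is the only measurable cardinal.
\end{proposition}
\begin{proof}
There are no inaccessibles above $\kappa$. Let $\tau<\kappa$ be inaccessible. The forcing after stage $\tau$ adds no subsets of $\tau^+$. If $\tau\in\Sigma$, then $\dom(c_\tau)$ is stationary, by Lemma \ref{lem:L}(3) and the countable closure of $\Add(\tau,\tau^+)$. It reflects at no inaccessible, so $\tau$ is not measurable.

If $\tau\notin\Sigma$, then by Lemma \ref{lem:L}(3) and the chain condition of $\BB(T_\tau)$, stationarily many labels $T_\tau(\gamma)$ are covering instructions of the form $(L,\check\tau,f_\gamma)$. By Lemma \ref{lem:fodor}, a normal measure on $\tau$ would contradict Galvin's theorem.
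\end{proof}

It follows that every $\sigma$-complete ultrafilter is $\kappa$-complete. We next treat the extensions of the club filter. The use of Cohen generic functions to violate the Galvin property, here and in Theorem \ref{thm:above}, goes back to Benhamou and Gitik \cite{BGi}.

\begin{proposition}\label{prop:qpoints}
If $W\neq U$ is a $\kappa$-complete ultrafilter over $\kappa$ which extends the club filter, then $W$ is not Galvin.
\end{proposition}
\begin{proof}
If $\Sigma\notin W$, pick $A\in W\setminus U$. Then $A\setminus\Sigma\in W$, and we are done by Theorem \ref{thm:T}(3) and Lemma \ref{lem:fodor}.

Suppose that $\Sigma\in W$. There is $\varepsilon<2$ such that
\[A_\gamma=\{\alpha\in\Sigma\mid F_\alpha(f_\gamma(\alpha))=\varepsilon\}\]
is in $W$ for $\kappa^+$ many $\gamma$. Let $\gamma_\xi$, for $\xi<\kappa$, be distinct ordinals below $\kappa^+$. By the chain condition, $\seq{f_{\gamma_\xi}\mid\xi<\kappa}$ has a $\BB_\beta$-name in $H(\kappa^+)^{V_1}$ for some $\beta<\kappa^+$. We may assume that this name is forced to be a sequence of canonical functions for distinct ordinals. By Theorem \ref{thm:T}(1), it occurs as a splitting instruction $T(\gamma)$ for some $\gamma\geq\beta$. The club $C_\gamma$ is then disjoint from $\bigcap_{\xi<\kappa}A_{\gamma_\xi}$, so this intersection is not in $W$.
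\end{proof}

\begin{theorem}\label{thm:kunen}
Every uniform $\kappa$-complete Galvin ultrafilter $W$ over $\kappa$ is Rudin-Keisler equivalent to a finite power of $U$.
\end{theorem}
\begin{proof}
If $\nu$ is a closure point of $W$, then $D(j_W,\nu)$ is Galvin and extends the club filter, so it equals $U$. In particular $\nu$ is regular in $M_W$. As $M_W$ is closed under countable sequences and the set of closure points is closed in $j_W(\kappa)$, this set is finite. List it as $\kappa=\nu_1<\dots<\nu_n$, and put $\nu_{n+1}=j_W(\kappa)$.

Let $j_m\colon V^*\to M_m$ be the ultrapower by $U^m$, with $j_0$ the identity, and let $\kappa_{m+1}=j_m(\kappa)$. This agrees with our earlier use of $\kappa_2$. The sets $[A]^n$ for $A\in U$ generate $U^n$, so $U^n$ is the ultrafilter derived from $j_W$ and $(\nu_1,\dots,\nu_n)$. We obtain an elementary embedding
\[k\colon M_n\to M_W,\qquad k\circ j_n=j_W,\qquad k(\kappa_m)=\nu_m\quad(1\leq m\leq n+1).\]
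If $k$ fixes every ordinal up to and including $\kappa_{n+1}$, then $[\mathrm{id}]_W$ is in its range. In that case $k$ is onto and $W\equiv_{RK}U^n$. Suppose toward a contradiction that $k$ has a critical point $\mu\leq\kappa_{n+1}$.

First, $\mu$ is none of the $\kappa_m$. This is clear for $m=1$. For $m>1$ and any club $C\subseteq\kappa$, the set $j_n(C)\cap\kappa_m$ is unbounded in $\kappa_m$. So if $\mu=\kappa_m$, then $\mu$ is a closure point of $W$ strictly between $\nu_{m-1}$ and $\nu_m$, which is absurd. Fix $m$ with
\[\kappa_m<\mu<\kappa_{m+1}.\]
Then $\nu_m=\kappa_m$. The ordinal $\mu$ is regular in $M_n$, and $k$ fixes $H(\mu)^{M_n}$ pointwise. The cardinals of $M_n$ below $\mu$ remain cardinals in $M_W$. For the rest of the proof, $\kappa_m^+$ and $\mu^+$ are computed in $M_n$.

Let $e=j_{m-1}$, so that $j_m=e\circ j_1$, $e(\kappa)=\kappa_m$ and $e(\kappa_2)=\kappa_{m+1}$. The models $M_m$ and $M_n$ agree below $\kappa_{m+1}$, and so do the images under $j_m$ and $j_n$ of our sequences of generic objects. Put $Y_\gamma=e(X_\gamma)$. Each $Y_\gamma$ has size at most $\kappa_m$ in $M_n$. The sequence $\seq{Y_\gamma\mid\gamma<\kappa^+}$ is increasing, and continuous at points of cofinality $\omega$. Its union is $\kappa_{m+1}$, because each ordinal below $\kappa_{m+1}$ lies in $e(z)$ for some $z\subseteq\kappa_2$ of size at most $\kappa$.

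\begin{claim}\label{claim:transfer}
Suppose that $\mu>\kappa_m^+$. If $\mu$ is a successor cardinal of $M_n$ or $\mu\in j_n(\Sigma)$, let $\bar\mu=\mu$ and $d=j_n(\vec c\,)_\mu$. Otherwise let $\bar\mu=\mu^+$ and $d=j_n(\vec T)_\mu$. Put $\theta_\gamma=\sup(Y_\gamma\cap\bar\mu)$. Then for almost all $\gamma\in S$,
\[d(\theta_\gamma)=\big(\{\theta_\beta\mid\beta\in L_\gamma\},\ Y_\gamma\cap\bar\mu\big).\]
\end{claim}
\begin{proof}[Proof of claim]
Choose $z\subseteq(\kappa^+,\kappa_2)$ of size at most $\kappa$ with $\mu\in e(z)$, consisting of cardinals of $M_1$ of the same kind as $\mu$. The corresponding labelings in $M_1$ are tight, by Proposition \ref{prop:U0} and Theorem \ref{thm:T}(4). Intersecting $\kappa$ many clubs, we see that for almost all $\gamma\in S$ the equation defining tightness holds at $\gamma$ for all of them at once. Apply $e$ to this statement, using that $L_\gamma$ is countable.
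\end{proof}

We now distinguish three cases.

\smallskip
\noindent\underline{Case 1:} $\mu=\kappa_m^+$. Let $d=j_n(\vec c\,)_\mu$, which equals $e(c_{\kappa^+})$ by Proposition \ref{prop:U0}. The ordinals $e(\gamma)$ for $\gamma<\kappa^+$ are cofinal in $\mu$ and continuous at cofinality $\omega$. Hence every club of $\mu$ contains $e(\gamma)$ for almost all $\gamma\in S$, and these points are in $\dom(d)$. Since $k(d)\res\mu=d$, the domain of $k(d)$ reflects at $\mu$ in $M_W$. Thus $\mu$ is not high there, and
\[\cf^{M_W}(\mu)<|\mu|^{M_W}=\kappa_m.\]
Let $E\in M_W$ be a club of $\mu$ of order type less than $\kappa_m$. It contains $e(\gamma)$ for $\kappa^+$ many $\gamma$. Applying $e$ to the equation $j_1(f_\gamma)(\kappa)=\gamma$ gives $j_m(f_\gamma)(\kappa_m)=e(\gamma)$, and so $j_W(f_\gamma)(\nu_m)=e(\gamma)$. By Lemma \ref{lem:thin}, $W$ is not Galvin, a contradiction.

\smallskip
\noindent\underline{Case 2:} $\mu>\kappa_m^+$, and $\mu$ is a successor cardinal of $M_n$ or is in $j_n(\Sigma)$. Let $d$ and $\theta_\gamma$ be as in Claim \ref{claim:transfer}. Every club of $\mu$ contains $\theta_\gamma$ for almost all $\gamma\in S$. As in Case 1, $d=k(d)\res\mu$ belongs to $M_W$, and there is a club $E\subseteq\mu$ in $M_W$ with $|E|^{M_W}<|\mu|^{M_W}$.

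In $M_W$, consider the sets $x\subseteq\mu$ of size at most $\kappa_m$ which occur as the second entry of a label $d(\theta)$ with $\theta\in E$. They include $Y_\gamma\cap\mu$ for unboundedly many $\gamma$, so they cover $\mu$. Thus $M_W$ satisfies $|\mu|\leq|E|\cdot\kappa_m$, and therefore $|\mu|=\kappa_m$. This is impossible, as $\kappa_m^+<\mu$ is a cardinal of $M_W$.

\smallskip
\noindent\underline{Case 3:} $\mu$ is inaccessible in $M_n$ and $\mu\notin j_n(\Sigma)$. Then $\mu$ is a cardinal of $M_W$. Let $d$ and $\theta_\gamma$ be as in Claim \ref{claim:transfer}, and let $g_i$ and $C_i$, for $i<\mu^+$, be the objects added by $\BB(d)$ at stage $\mu$ of $M_n$. For almost all $\gamma\in S$, Definition \ref{def:instr}(2) reads $d(\theta_\gamma)$ as a covering instruction. Its set is all of $\mu$, and its function has the constant value $Y_\gamma\cap\mu$, which $k$ fixes.

Since $C_{\theta_\gamma}$ is a club of $\mu$, we have $\mu\in k(C_{\theta_\gamma})$. So $\mu$ obeys $k(d(\theta_\gamma))$, which means that
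\[Y_\gamma\cap\mu\in k(g_{\theta_\beta})(\mu)\quad\text{for some }\beta\in L_\gamma.\]
By Fodor's lemma, one $\beta$ works for unboundedly many $\gamma$. In $M_W$, the set $k(g_{\theta_\beta})(\mu)$ has size less than $\mu$, yet its members of size at most $\kappa_m$ cover $\mu$. This contradicts the fact that $\mu$ is a cardinal above $\kappa_m$.
\end{proof}

It remains to deal with the cardinals above $\kappa$.

\begin{theorem}\label{thm:above}
If $W$ is a uniform $\kappa$-complete ultrafilter over a regular $\lambda>\kappa$, then $\neg\Gal(W,\kappa,\lambda^+)$.
\end{theorem}
\begin{proof}
We first show that $W$ is $(\kappa,\lambda)$-regular, following Ketonen \cite{Ketonen}. Let $\nu=\sup j_W''\lambda$, so that $j_W(\kappa)<\nu<j_W(\lambda)$. The set $\dom(c_\lambda)$ is stationary and $j_W$ is continuous at cofinality $\omega$, so $j_W(\dom(c_\lambda))$ reflects at $\nu$. Thus $\nu$ is not high in $M_W$. As $j_W(\kappa)$ is the largest inaccessible of $M_W$, we get $\cf^{M_W}(\nu)<j_W(\kappa)$. A club of $\nu$ in $M_W$ of this order type contains $j_W(\xi)$ for $\lambda$ many $\xi$. Representing the club by a function and reindexing these $\xi$, we obtain $s\colon\lambda\to P_\kappa(\lambda)$ such that $\{x\mid\xi\in s(x)\}\in W$ for all $\xi<\lambda$.

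In $V$ we have $\lambda^\kappa=\lambda$. By the Engelking-Kar{\l}owicz theorem \cite{EK}, $V$ contains a sequence of functions $\varphi_\xi\colon\lambda^+\to\kappa$, for $\xi<\lambda$, such that each partial function in $V$ from $\lambda^+$ to $\kappa$ of size at most $\kappa$ is contained in one of them. For $x<\lambda$ and $i<\lambda^+$ put
\[\psi_x(i)=\sup_{\xi\in s(x)}\varphi_\xi(i)<\kappa,\qquad\beta_x=\sup(s(x)\cap\kappa^+)<\kappa^+.\]
Using the functions $g_\beta$ added by $G^*$, define
\[Z_i=\{x<\lambda\mid g_{\beta_x}(\psi_x(i))=\emptyset\}.\]

Let $I\in[\lambda^+]^\kappa$. By the chain condition, $I\in V_1[G^*\cap\BB_\beta]$ for some $\beta<\kappa^+$, and $I$ is covered by a set of size $\kappa$ in $V$. Hence some $\varphi_\xi$ is injective on $I$. For $W$-almost all $x$ we have $\xi,\beta\in s(x)$. For such $x$, the set $\psi_x''I$ is unbounded in $\kappa$. It lies in $V_1[G^*\cap\BB_{\beta_x}]$, because $s(x)\in V_1$ by Lemma \ref{lem:B}(3). By Lemma \ref{lem:B}(4), $x$ belongs to some but not all of the sets $Z_i$ with $i\in I$.

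Thus neither $\bigcap_{i\in I}Z_i$ nor $\bigcap_{i\in I}(\lambda\setminus Z_i)$ is in $W$. Since $W$ contains $Z_i$ for $\lambda^+$ many $i$, or $\lambda\setminus Z_i$ for $\lambda^+$ many $i$, we are done.
\end{proof}

\begin{proof}[Proof of Main Theorems \ref{main:dichotomy} and \ref{main:tukey}]
In $V^*$, $\kappa$ is strongly compact and is the only measurable cardinal, by Theorem \ref{thm:compact} and Proposition \ref{prop:only}. A uniform $\sigma$-complete ultrafilter over a regular $\lambda$ is thus $\kappa$-complete, and $\lambda\geq\kappa$. One of the two alternatives holds by Theorem \ref{thm:kunen} if $\lambda=\kappa$, and by Theorem \ref{thm:above} if $\lambda>\kappa$. They exclude each other because the powers of $U$ are Galvin.

By Fact \ref{fact:tukey}, only the types listed in Main Theorem \ref{main:tukey} can occur, and the two types over $\kappa$ are distinct. All of them do occur. Indeed, by strong compactness each regular $\lambda\geq\kappa$ carries a $\kappa$-complete ultrafilter containing $\lambda\cap\cof(\omega)$ and all clubs, and for $\lambda=\kappa$ it is non-Galvin by Proposition \ref{prop:qpoints}.
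\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:kunen} depends on eliminating every $p$-point not equivalent to $U$. A supercompact cardinal carries many $p$-points, so a different idea is needed for the following.

\begin{question}
Can $\kappa$ be supercompact while every $\kappa$-complete Galvin ultrafilter over $\kappa$ is an iterated sum of $p$-points?
\end{question}

We used the regularity of $\lambda$ in both halves of the proof of Theorem \ref{thm:above}.

\begin{question}
Does the dichotomy of Main Theorem \ref{main:dichotomy} hold in $V^*$ for uniform $\sigma$-complete ultrafilters over singular cardinals?
\end{question}

Finally, we have determined only the least possible number of Tukey types.

\begin{question}
Can a strongly compact cardinal $\kappa$ carry exactly three Tukey types of uniform $\kappa$-complete ultrafilters? Can $\omega$ carry exactly two types of nonprincipal ultrafilters?
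\end{question}

\end{document}
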